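\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\mathbf}

\begin{document}

\title[Graph products of completely positive maps by dilation]{Graph products of completely positive maps, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Atkinson's theorem that a graph product of unital completely positive maps is unital completely positive on the universal graph product $C^*$-algebra. The map at any one vertex can be dilated to a representation without disturbing either the commutation relations or the values on reduced words. Repeating this step and passing to a strong limit produces a Stinespring dilation of the product map. The argument applies to arbitrary graphs and needs no combinatorics beyond the definition of a reduced word.
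\end{abstract}
\maketitle

\section{Introduction}

A graph product is assembled from a family of algebras indexed by the vertices of a graph. Algebras at adjacent vertices are required to commute, and no other relation is imposed between different vertices. The construction therefore ranges from the free product, when there are no edges, to the tensor product, when all edges are present.

For groups, the basic theory is in Green's thesis \cite{green}. Operator algebraic and probabilistic versions were developed by M\l{}otkowski \cite{mlot}, Speicher--Wysocza\'nski \cite{spewys}, and Caspers--Fima \cite{casfim}. Boca \cite{boca} proved that free products of unital completely positive (ucp) maps are ucp, and Atkinson \cite{atk} extended this to universal graph products. Atkinson verifies the required matrix inequalities through nested inductions. These rest on a non-commutative length for words, a standard form, factorization lemmas for cross terms, and a generalized Schwarz inequality. To our knowledge this has remained the only proof in that generality. Other arguments are available for state-preserving maps between \emph{reduced} graph products; see \cite{casfim} and \cite[\S4]{borst}.

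The purpose of this note is to give a much shorter proof of Atkinson's theorem, stated below as Theorem \ref{mainthm}. Given ucp maps $\theta_v$ and states $\varphi_v$, we pick a vertex $u$ and replace $\theta_u$ by its minimal Stinespring dilation. The maps at the neighbors of $u$ are carried to the larger space by commutant lifting. Every other $\theta_v$ is extended by letting it act on the new summand through the scalar $\varphi_v$. In a reduced word, two consecutive letters from $u$ are separated by a centered letter of this last kind, which annihilates the new summand. Hence the values on reduced words survive compression (\S\S\ref{onevertex}). If we return to every vertex infinitely often, then all of the maps are representations in the limit (\S\S\ref{limits}--\ref{mainproof}).

The closest earlier work is the proof of Boca's theorem by Davidson--Kakariadis \cite{davkak}, and Atkinson suggested in \cite[\S3]{atk} that it should have a counterpart for graph products. Two ideas are taken from \cite{davkak}: dilating all the maps to representations on a common space and then compressing, and using the states on the added summands so that centered elements compress to zero there \cite[Lemma 3.3 and Theorem 3.4]{davkak}. An explicit dilation in the free case appears already in \cite{boca2}. Commutant lifting is due to Arveson \cite[Theorem 1.3.1]{arveson}, and it is the usual tool for maximal tensor products of ucp maps \cite[Chapter 12]{paulsen}. Iterating a dilation until nothing is left to dilate is also a familiar device, used for instance by Dritschel--McCullough \cite{drimcc}. What is added here is Lemma \ref{step}, which shows that the free and the commuting extensions can be made together in a single step. Because the intermediate maps need only be ucp, we never have to construct a Hilbert space indexed by words, as is done in \cite{davkak} and \cite{casfim}.

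The only result that the proof takes from the literature is Stinespring's theorem. In \S\ref{cons} we recall two of the applications from \cite{atk}.

\section{Preliminaries}

Throughout, $\Gamma=(V,E)$ is a simplicial graph with a nonempty vertex set of any cardinality. Thus $E\subset V\times V$ is symmetric and contains no pair $(v,v)$. For each $v\in V$ we fix a unital $C^*$-algebra $\mc{A}_v$ and a state $\varphi_v$ on it, and we put $\mathring{\mc{A}}_v=\ker\varphi_v$.

\subsection{Universal graph products}

\begin{dfn}
The \emph{universal graph product} $\bigstar_\Gamma\mc{A}_v$ is the unital $C^*$-algebra generated by unital $*$-homomorphic images of the $\mc{A}_v$, commuting for adjacent vertices, that has the following universal property. If $\pi_v:\mc{A}_v\to\mc{C}$ are unital $*$-homomorphisms into a unital $C^*$-algebra, and the ranges of $\pi_v$ and $\pi_w$ commute whenever $(v,w)\in E$, then the $\pi_v$ are induced by a unital $*$-homomorphism $\bigstar_\Gamma\mc{A}_v\to\mc{C}$.
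\end{dfn}

We use the same symbol for an element of $\mc{A}_v$ and for its image in $\bigstar_\Gamma\mc{A}_v$.

\begin{dfn}\label{reduced}
A sequence of vertices $(v_1,\dots,v_n)$ is \emph{reduced} if for all $k<l$ with $v_k=v_l$ there is a $p$ with $k<p<l$ and $(v_k,v_p)\notin E$. A \emph{reduced word} is a tuple $\mbf{a}=(a_1,\dots,a_n)$, $n\geq1$, with $a_j\in\mathring{\mc{A}}_{v_j}$ for a specified reduced sequence $(v_1,\dots,v_n)$. Given a family $\theta=(\theta_v)_{v\in V}$ of maps from the $\mc{A}_v$ into a common algebra, we write
\[
\theta[\mbf{a}]:=\theta_{v_1}(a_1)\cdots\theta_{v_n}(a_n).
\]
\end{dfn}

The next two facts are standard. We include their proofs for completeness.

\begin{prop}\label{dense}
The unit and the products $a_1\cdots a_n$ of reduced words span a dense subspace of $\bigstar_\Gamma\mc{A}_v$.
\end{prop}

\begin{proof}
It suffices to show, by induction on $n$, that every product $a_1\cdots a_n$ with $a_j\in\mc{A}_{v_j}$ lies in this span. Replacing each $a_j$ by $a_j-\varphi_{v_j}(a_j)1$ changes the product by a combination of shorter products, so assume $a_j\in\mathring{\mc{A}}_{v_j}$. If $(v_1,\dots,v_n)$ is reduced, we are done. If not, there are $k<l$ with $v_k=v_l$ such that $a_k$ commutes with $a_{k+1},\dots,a_{l-1}$. Moving $a_k$ next to $a_l$ and merging the two gives a shorter product.
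\end{proof}

\subsection{Commutant lifting}

For Hilbert spaces $\mc{H}\subset\mc{K}$, let $P_\mc{H}$ be the orthogonal projection onto $\mc{H}$. Stinespring's theorem \cite{stine} says that for every ucp map $\psi:\mc{A}\to B(\mc{H})$ there are a Hilbert space $\mc{K}\supset\mc{H}$ and a unital $*$-representation $\pi:\mc{A}\to B(\mc{K})$ such that $\psi=P_\mc{H}\pi(\cdot)|_\mc{H}$ and $\pi(\mc{A})\mc{H}$ spans a dense subspace of $\mc{K}$.

\begin{prop}[\cite{arveson}]\label{lift}
In this situation there is a unital $*$-homomorphism $\rho:\psi(\mc{A})'\to\pi(\mc{A})'$ such that each $\rho(t)$ commutes with $P_\mc{H}$ and $\rho(t)|_\mc{H}=t$.
\end{prop}

\begin{proof}
For $t\in\psi(\mc{A})'$, $a,b\in\mc{A}$ and $\xi,\eta\in\mc{H}$ we have
\[
\langle\pi(a)t\xi\,|\,\pi(b)\eta\rangle=\langle\psi(b^*a)t\xi\,|\,\eta\rangle=\langle\psi(b^*a)\xi\,|\,t^*\eta\rangle=\langle\pi(a)\xi\,|\,\pi(b)t^*\eta\rangle.
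\]
So $\rho(t)\pi(a)\xi:=\pi(a)t\xi$ is a well-defined operator on the span of $\pi(\mc{A})\mc{H}$, with formal adjoint $\rho(t^*)$. It commutes with $\pi(\mc{A})$, and $\rho$ is unital, linear and multiplicative. Hence $\rho(t)$ is isometric when $t$ is unitary. The unitaries span $\psi(\mc{A})'$, so every $\rho(t)$ extends to a bounded operator on $\mc{K}$. Taking $a=1$ shows that $\rho(t)$ and $\rho(t)^*$ act on $\mc{H}$ as $t$ and $t^*$.
\end{proof}

\section{Graph products of maps}

We can now state the main theorem, which is \cite[Theorem 3.1]{atk}.

\begin{thm}[Atkinson]\label{mainthm}
Let $\mc{B}$ be a unital $C^*$-algebra, and let $\theta_v:\mc{A}_v\to\mc{B}$, $v\in V$, be ucp maps such that $\theta_v(\mc{A}_v)$ and $\theta_w(\mc{A}_w)$ commute whenever $(v,w)\in E$. Then there is a unique ucp map $\Theta=\bigstar_\Gamma\theta_v:\bigstar_\Gamma\mc{A}_v\to\mc{B}$ such that
\begin{equation}\label{formula}
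\Theta(a_1\cdots a_n)=\theta_{v_1}(a_1)\cdots\theta_{v_n}(a_n)
\end{equation}
for every reduced word $(a_1,\dots,a_n)$.
\end{thm}

We will obtain $\Theta$ as the compression of a representation. In particular, there is no need to check beforehand that \eqref{formula} defines a linear map, or that this map is bounded. The proof is organized around the following notion.

\begin{dfn}\label{family}
A \emph{$\Gamma$-family} on a Hilbert space $\mc{H}$ is a family $\theta=(\theta_v)_{v\in V}$ of ucp maps $\theta_v:\mc{A}_v\to B(\mc{H})$ whose ranges commute for adjacent vertices. A $\Gamma$-family $\theta'$ on $\mc{K}\supset\mc{H}$ is a \emph{dilation} of $\theta$ if
\[
P_\mc{H}\,\theta'[\mbf{a}]\,|_\mc{H}=\theta[\mbf{a}]\qquad\text{for every reduced word }\mbf{a}.
\]
\end{dfn}

Dilation is a transitive relation. Since $\mc{A}_v=\mb{C}1+\mathring{\mc{A}}_v$, the words of length one show that a dilation satisfies $P_\mc{H}\theta'_v(a)|_\mc{H}=\theta_v(a)$ for all $a\in\mc{A}_v$.

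\subsection{Dilation at one vertex}\label{onevertex}

\begin{lem}\label{step}
For each $u\in V$, every $\Gamma$-family $\theta$ has a dilation $\theta'$ in which $\theta'_u$ is multiplicative.
\end{lem}

\begin{proof}
Let $\theta$ act on $\mc{H}$. Take $\mc{K}$, $\pi$ and $\rho$ from Proposition \ref{lift} for $\psi=\theta_u$, and write $P=P_\mc{H}$. For $a\in\mc{A}_v$ define an operator on $\mc{K}=\mc{H}\oplus\mc{H}^\perp$ by
\begin{equation}\label{three}
\theta'_v(a)=
\begin{cases}
\pi(a) & \text{if } v=u,\\
\rho(\theta_v(a)) & \text{if } (u,v)\in E,\\
\theta_v(a)\oplus\varphi_v(a)I_{\mc{H}^\perp} & \text{otherwise.}
\end{cases}
\end{equation}
The second line makes sense because $\theta_v(\mc{A}_v)\subset\theta_u(\mc{A}_u)'$ there. Each $\theta'_v$ is ucp, and $\theta'_u$ is multiplicative. For $v\neq u$, the operator $\theta'_v(a)$ is block diagonal, and its $\mc{H}$-block is $\theta_v(a)$.

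We first check that the ranges of $\theta'_v$ and $\theta'_w$ commute when $(v,w)\in E$.
\begin{itemize}
\item If one of $v,w$ is $u$, this holds because $\rho$ takes values in $\pi(\mc{A}_u)'$.
\item If both are adjacent to $u$, it holds because $\rho$ is multiplicative.
\item Otherwise both ranges are block diagonal. The $\mc{H}$-blocks commute by hypothesis, and for at least one of $v,w$ the $\mc{H}^\perp$-blocks are scalar.
\end{itemize}

Now let $\mbf{a}$ be a reduced word, and let $b_1,\dots,b_r$ ($r\geq0$) be its letters at the vertex $u$, in order. Then
\[
\theta'[\mbf{a}]=D_0\,\pi(b_1)\,D_1\cdots\pi(b_r)\,D_r,
\]
where each $D_i$ is a possibly empty product of block diagonal operators $\theta'_{v_j}(a_j)$ with $v_j\neq u$. In particular, $PD_0=PD_0P$ and $D_rP=PD_rP$. If $0<i<r$, then by Definition \ref{reduced} some letter $a_p$ between $b_i$ and $b_{i+1}$ has $(u,v_p)\notin E$. As $v_p\neq u$ and $\varphi_{v_p}(a_p)=0$, this letter contributes the factor $\theta_{v_p}(a_p)\oplus0$ to $D_i$. Hence $D_i=PD_iP$. Therefore
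\[
P\theta'[\mbf{a}]P=(PD_0P)(P\pi(b_1)P)(PD_1P)\cdots(P\pi(b_r)P)(PD_rP).
\]
On $\mc{H}$, the factor $P\pi(b_i)P$ is $\theta_u(b_i)$, and $PD_iP$ is the corresponding product of the $\theta_{v_j}(a_j)$. So the right-hand side restricts to $\theta[\mbf{a}]$.
\end{proof}

\subsection{Limits of dilations}\label{limits}

A \emph{chain} is a collection of $\Gamma$-families $\theta^\lambda$ on Hilbert spaces $\mc{H}_\lambda$, indexed by a nonempty totally ordered set, such that $\theta^\mu$ is a dilation of $\theta^\lambda$ whenever $\lambda\leq\mu$.

\begin{lem}\label{limit}
Every chain $(\theta^\lambda)$ has a common dilation $\theta^\infty$ such that, for each $v\in V$, the map $\theta^\infty_v$ is multiplicative if $\theta^\lambda_v$ is multiplicative for a cofinal set of $\lambda$.
\end{lem}

\begin{proof}
Let $\mc{K}$ be the completion of $\bigcup_\lambda\mc{H}_\lambda$, put $P_\lambda=P_{\mc{H}_\lambda}$, and identify $B(\mc{H}_\lambda)$ with $P_\lambda B(\mc{K})P_\lambda$. For $a\in\mc{A}_v$, the operators $\theta^\lambda_v(a)$ have norm at most $\|a\|$, and $\theta^\lambda_v(a)=P_\lambda\theta^\mu_v(a)P_\lambda$ for $\lambda\leq\mu$. So there is a unique $\theta^\infty_v(a)\in B(\mc{K})$ with $\theta^\lambda_v(a)=P_\lambda\theta^\infty_v(a)P_\lambda$ for all $\lambda$. Since $P_\lambda\to I_\mc{K}$ strongly,
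\[
\theta^\lambda_v(a)\longrightarrow\theta^\infty_v(a)\quad\text{strongly}.
\]
Thus $\theta^\infty_v$ is ucp. Multiplication is jointly strongly continuous on bounded sets, so the commutation relations pass to the limit. So do the identities $P_\lambda\theta^\mu[\mbf{a}]P_\lambda=\theta^\lambda[\mbf{a}]$ for fixed $\lambda$ and $\mu\geq\lambda$, and so does multiplicativity along a cofinal set.
\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Represent $\mc{B}$ faithfully and unitally on a Hilbert space $\mc{H}$, so that $\theta=(\theta_v)$ is a $\Gamma$-family on $\mc{H}$. Well-order $V$, and give $\Lambda=\mb{N}\times V$ the lexicographic order, which is a well-order. We extend $\theta$ to a chain by recursion on $\lambda=(n,u)\in\Lambda$. Apply Lemma \ref{limit} to the chain consisting of $\theta$ followed by the $\theta^\mu$ with $\mu<\lambda$. Then apply Lemma \ref{step} to the result at the vertex $u$, and call the outcome $\theta^\lambda$. It is a dilation of all its predecessors, and $\theta^\lambda_u$ is multiplicative.

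Apply Lemma \ref{limit} to the whole chain to obtain a dilation $(\pi_v)$ of $\theta$ on a Hilbert space $\mc{K}\supset\mc{H}$. For each $u$ the set $\mb{N}\times\{u\}$ is cofinal in $\Lambda$, so each $\pi_u$ is a unital $*$-representation. By the universal property, the $\pi_v$ induce a unital $*$-representation $\pi$ of $\bigstar_\Gamma\mc{A}_v$ on $\mc{K}$. The map
\begin{equation}\label{compress}
\Theta:=P_\mc{H}\,\pi(\cdot)|_\mc{H}
\end{equation}
is ucp, and it satisfies \eqref{formula} because $(\pi_v)$ is a dilation of $\theta$. By Proposition \ref{dense} and continuity, $\Theta$ takes values in $\mc{B}$ and is the only ucp map satisfying \eqref{formula}.
\end{proof}

\begin{rmk}
When $V=\{1,\dots,k\}$, the recursion is an ordinary sequence. One applies Lemma \ref{step} at $1,\dots,k,1,\dots,k,\dots$ and takes a single limit at the end.
\end{rmk}

\subsection{Tensor product example}

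Suppose that $\Gamma$ is finite and complete, so that $\bigstar_\Gamma\mc{A}_v$ is the maximal tensor product. The third line of \eqref{three} then never occurs. Since $\rho\circ\theta_v$ is multiplicative whenever $\theta_v$ is, a single pass through the vertices turns every map into a representation. This recovers the classical proof for tensor products.

For other graphs the third line is needed. It generally destroys the multiplicativity of $\theta_v$, which is why each vertex has to be revisited. If $\Gamma$ has no edges, the second line never occurs, and we get Boca's theorem with amalgamation over $\mb{C}$.

\section{Consequences}\label{cons}

The applications in \cite[\S4]{atk} now follow as they do there. We recall two of them; the statements and their derivations from Theorem \ref{mainthm} are Atkinson's.

\subsection{Graph products of positive-definite functions}

For discrete groups $G_v$, let $\bigstar_\Gamma G_v$ be the quotient of their free product by the relations that make $G_v$ and $G_w$ commute for $(v,w)\in E$.

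\begin{cor}\label{posdef}
Let $f_v:G_v\to B(\mc{H})$ be positive-definite functions with $f_v(e)=I$ whose ranges commute for adjacent vertices. Then there is a positive-definite function $f$ on $\bigstar_\Gamma G_v$ with $f(e)=I$ and
\[
f(g_1\cdots g_n)=f_{v_1}(g_1)\cdots f_{v_n}(g_n)
\]
whenever $(v_1,\dots,v_n)$ is reduced and $g_j\in G_{v_j}\setminus\{e\}$.
\end{cor}

\begin{proof}
Each $f_v$ extends to a ucp map $\theta_v$ on the full group $C^*$-algebra $\mc{A}_v=C^*(G_v)$ \cite[Chapter 4]{paulsen}, and these maps form a $\Gamma$-family. Let $\varphi_v$ be the canonical trace, which vanishes on $G_v\setminus\{e\}$. Take $f$ to be the canonical homomorphism from $\bigstar_\Gamma G_v$ into the unitary group of $\bigstar_\Gamma\mc{A}_v$, followed by $\Theta$.
\end{proof}

\subsection{Unitary dilation}

\begin{cor}
Let $T_v\in B(\mc{H})$, $v\in V$, be contractions such that $T_v$ commutes with $T_w$ and $T_w^*$ whenever $(v,w)\in E$. Then there are unitaries $U_v$ on a Hilbert space $\mc{K}\supset\mc{H}$, commuting for adjacent vertices, such that
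\[
p((T_v)_{v\in V})=P_\mc{H}\,p((U_v)_{v\in V})|_\mc{H}
\]
for every polynomial $p$ in non-commuting variables $X_v$, $v\in V$.
\end{cor}

\begin{proof}
For $m\geq0$ put $f_v(m)=T_v^m$ and $f_v(-m)=(T_v^*)^m$. These functions on $\mb{Z}$ are positive-definite by Sz.-Nagy's dilation theorem \cite[Chapter 1]{paulsen}. Form $\Theta$ as in Corollary \ref{posdef}, write it as in \eqref{compress}, and let $U_v$ be the image under $\pi$ of the generator of the $v$th copy of $\mb{Z}$. Commute and merge letters as in the proof of Proposition \ref{dense}. This brings any nonconstant monomial to the form $X_{v_1}^{m_1}\cdots X_{v_n}^{m_n}$, with $(v_1,\dots,v_n)$ reduced and all $m_j\geq1$, without changing its value at $(T_v)$ or at $(U_v)$. For such a monomial the claim is \eqref{formula}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arveson} W.~B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

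\bibitem{atk} S.~Atkinson, \emph{Graph products of completely positive maps}, J. Operator Theory \textbf{81} (2019), 133--156. Numbering follows arXiv:1706.07389.

\bibitem{boca} F.~Boca, \emph{Free products of completely positive maps and spectral sets}, J. Funct. Anal. \textbf{97} (1991), 251--263.

\bibitem{boca2} F.~Boca, \emph{Completely positive maps on amalgamated product $C^*$-algebras}, Math. Scand. \textbf{72} (1993), 212--222.

\bibitem{borst} M.~Borst, \emph{The CCAP for graph products of operator algebras}, arXiv:2211.07323.

\bibitem{casfim} M.~Caspers and P.~Fima, \emph{Graph products of operator algebras}, J. Noncommut. Geom. \textbf{11} (2017), 367--411.

\bibitem{davkak} K.~R. Davidson and E.~T.~A. Kakariadis, \emph{A proof of Boca's Theorem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019), 869--876. Numbering follows arXiv:1706.01280.

\bibitem{drimcc} M.~A. Dritschel and S.~A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory \textbf{53} (2005), 159--167.

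\bibitem{green} E.~R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{mlot} W.~M\l{}otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004), 27--41.

\bibitem{paulsen} V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Studies in Advanced Mathematics, vol.~78, Cambridge University Press, 2002.

\bibitem{spewys} R.~Speicher and J.~Wysocza\'nski, \emph{Mixtures of classical and free independence}, Arch. Math. (Basel) \textbf{107} (2016), 445--453.

\bibitem{stine} W.~F. Stinespring, \emph{Positive functions on $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{6} (1955), 211--216.

\end{thebibliography}

\end{document}
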